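\documentclass[twocolumn,prc,aps,amsmath,amssymb]{revtex4}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\tr{\mathrm{tr}}
\newcommand\BK{\mathrm{BK}}
\newcommand\ab{\bar\alpha_s}

\begin{document}

\title{Logarithmic broadening and the saturation scale in nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean logarithm of the transverse momentum acquired by a quark in a nucleus defines the saturation scale without a cutoff. In leading-logarithmic JIMWLK evolution at any number of colors, this scale obeys the exact equation $d\ln Q_s^2/dY=\frac12\ab(V-V_F)$. Here $V$ is the variance of $\ln p_T^2$, and $V_F$ is the event-by-event variance of the local $\ln Q_s^2$. For any quark wave packet and any nuclear profile, we prove that logarithmic broadening never decreases with energy and never exceeds the prediction of the Balitsky-Kovchegov equation. The same holds for the transverse deep-inelastic cross section with massless quarks. Coherent gluon shadowing therefore cannot make $Q_s$ level off with nuclear thickness.
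\end{abstract}

\maketitle

\section{Introduction}

The color field of a nucleus deflects a fast quark, and the same field absorbs a color dipole. Transverse momentum broadening and gluon saturation are therefore controlled by one amplitude \cite{bdmps,jkt}. Kopeliovich, Potashnikova and Schmidt \cite{kps} turned this into a measurement, $Q_s^2=\Delta p_T^2$, and wrote a self-consistent equation for the reduction of $Q_s$ by gluon shadowing. Both steps involve a model. The second moment of $p_T$ is ultraviolet divergent and has to be cut off, and the suppression of coherent radiation is described by a trial function.

Radiative effects are now understood much better. Gluons formed inside the medium enhance broadening \cite{lmw}, and their resummation is known in detail for large media \cite{cmt}. Gluons whose coherence length exceeds the nuclear size, the ones responsible for shadowing, are included in the small-$x$ evolution of the dipole amplitude \cite{mm}. This evolution is given by the Balitsky-JIMWLK hierarchy \cite{bal,jimwlk}, which is usually replaced by its mean field version, the Balitsky-Kovchegov (BK) equation \cite{bal,kov}. A recent review is Ref.~\cite{iancu}.

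Little is known exactly about the nonlinear regime at finite energy. The expansion of $\ln Q_s^2$ derived in \cite{mt,mp} is asymptotic. Iancu, Itakura and McLerran \cite{iim} expressed the growth rate of $Q_s$ for a scaling solution as a double integral over the dipole amplitude. Simulations of the full hierarchy for a uniform target \cite{rw,kkrw} found it slightly slower than the BK equation, by $3$--$5\%$ in \cite{kkrw}, where the effect was traced to fluctuations of the dipole operator. To our knowledge it has not been proved that the effect always has this sign.

Here we replace the second moment of $p_T$ by the mean of $\ln p_T^2$. Its energy derivative turns out to be a variance. This gives an exact equation for the saturation scale, valid at any rapidity and any $N_c$, with no scaling assumption. It also shows that broadening grows monotonically.

We then prove that the BK equation is an upper bound on the full hierarchy, for arbitrary initial correlations and arbitrary dependence on impact parameter. For the saturation scale of a uniform nucleus the bound is strict. All results refer to the leading logarithmic approximation with fixed coupling.

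\section{How to define broadening without a cutoff}
\label{sec:def}

A quark crossing the nucleus at transverse position $x$ is rotated in color by a matrix $U_x\in SU(N_c)$. We write
\begin{equation}
\hat S_{xy}=\frac{\tr\,U_x^\dagger U_y}{N_c},\quad
S_{xy}=\la\hat S_{xy}\ra=1-N_{xy},
\end{equation}
where the brackets denote the average over the target. Let $r=|x-y|$, $\ab=\alpha_sN_c/\pi$ and $t=\ab Y$, with the rapidity $Y$ counted from the start of the evolution. The first equation of the hierarchy reads \cite{bal}
\begin{equation}
\partial_tS_{xy}=\frac{r^2}{2\pi}\int d^2z\,
\frac{\la\hat S_{xz}\hat S_{zy}-\hat S_{xy}\ra}{(x-z)^2(z-y)^2}.
\label{bal}
\end{equation}
The BK equation results from replacing $\la\hat S\hat S\ra$ by $SS$.

We need only Eq.~(\ref{bal}) and the fact that the average is taken over unitary matrices with a probability weight. The ensemble need not be Gaussian or uniform. We consider solutions whose correlators are continuous in $t$ and which are color transparent,
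\begin{equation}
\mathrm{Re}\,N_{xy}\le C\,r^{2\delta},
\label{ct}
\end{equation}
for some $0<\delta<1$. Here and below $C$ stands for constants that are uniform in the coordinates and on any finite interval of $t$.

With the matrix norm $|X|^2=\tr X^\dagger X/N_c$ one has $\la|U_x-U_{x'}|^2\ra=2\,\mathrm{Re}\,N_{xx'}$. The Schwarz inequality then gives the last of the following properties,
\begin{gather}
S_{xx}=1,\quad S_{xy}=S_{yx}^*,\quad |S_{xy}|\le1,\nonumber\\
|S_{xy}-S_{x'y}|\le C|x-x'|^\delta .
\label{reg}
\end{gather}
By a BK solution we mean one that also has the properties (\ref{reg}). As is customary, we take the existence of such regular solutions for granted.

\subsection{Logarithmic broadening of a quark}

Let the incoming quark be color averaged and have a smooth, normalized wave function $\psi(x)$ of compact support. It leaves the nucleus in the state $U_x\psi(x)$. A bar will denote the mean over its final transverse momentum.

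Let $P=-i\nabla$ and $c_0=2e^{-\gamma_E}$. Since
\begin{equation}
\int_{a>\epsilon}\frac{d^2a}{\pi a^2}\,e^{ip\cdot a}
=\ln\frac{c_0^2}{p^2\epsilon^2}+O(p^2\epsilon^2),
\label{log}
\end{equation}
the operator $\ln P^2$ has the kernel $-1/\pi r^2$, supplemented by a local subtraction (see also \cite{cw}). The subtraction commutes with $U_x$, so
\begin{align}
&(U^\dagger\ln P^2\,U\psi)(x)=(\ln P^2\psi)(x)\nonumber\\
&\qquad+\int d^2y\,\frac{1-U_x^\dagger U_y}{\pi(x-y)^2}\,\psi(y).
\label{conj}
\end{align}
The integral converges in mean square because of (\ref{ct}). Taking the trace and the expectation value, we find the change of the mean logarithm caused by the nucleus,
\begin{equation}
\Delta\overline{\ln p_T^2}=(\psi,B\psi),\qquad
B_{xy}=\frac{N_{xy}}{\pi r^2}.
\label{B}
\end{equation}
Unlike $\Delta p_T^2$, it is finite. The combination $N/r^2$ is familiar from the momentum space form of the BK equation \cite{kov}. We treat it as a Hermitian operator, and denote by $\hat B$ its value in a single field configuration.

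\subsection{Energy dependence of broadening}

Let $m$ and $V$ be the mean and the variance of the final $\ln p_T^2$. Subtracting $m\psi$ from Eq.~(\ref{conj}), we split it into three parts,
\begin{align}
U^\dagger(\ln P^2-m)U\psi={}&(\ln P^2+B-m)\psi\nonumber\\
&+(\hat B-B)\psi+W,
\label{split}\\
W(z)=-\int d^2y\,&\frac{U_z^\dagger U_y-\hat S_{zy}}{\pi(z-y)^2}\,\psi(y).
\end{align}
The first part is proportional to the unit matrix and does not fluctuate. The second is proportional to the unit matrix and has zero mean. The third is traceless. They are therefore mutually orthogonal in the norm $\|X\|^2=\int d^2z\,\la|X(z)|^2\ra$. The squared norm of the left-hand side is $V$, so
\begin{equation}
V=V_\psi+V_F+\|W\|^2,
\label{pyth}
\end{equation}
where $V_\psi=\|(\ln P^2+B-m)\psi\|^2$ and $V_F=\|(\hat B-B)\psi\|^2$.

Unitarity of $U_z$ gives
\begin{align}
&\frac{1}{N_c}\tr\,(U_x^\dagger U_z-\hat S_{xz})(U_z^\dagger U_y-\hat S_{zy})\nonumber\\
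&\qquad=\hat S_{xy}-\hat S_{xz}\hat S_{zy}.
\end{align}
By the Schwarz inequality and (\ref{ct}), the average of this expression is at most $C\min(1,|x-z|^\delta)\min(1,|z-y|^\delta)$ in modulus. We may thus interchange the integrations in $\|W\|^2$ and get
\begin{align}
\|W\|^2={}&\int d^2x\,d^2y\,\psi^*(x)\psi(y)\nonumber\\
&\times\int d^2z\,
\frac{\la\hat S_{xy}-\hat S_{xz}\hat S_{zy}\ra}{\pi^2(x-z)^2(z-y)^2}.
\end{align}
According to Eq.~(\ref{bal}), the second line equals $2\,\partial_tB_{xy}$. For a fixed incoming state this means $\|W\|^2=2\,dm/dt$, and Eq.~(\ref{pyth}) becomes
\begin{equation}
\frac{d\,\overline{\ln p_T^2}}{dY}=\frac{\ab}{2}\,(V-V_\psi-V_F).
\label{main}
\end{equation}
All three terms on the right of (\ref{pyth}) are nonnegative. Hence
\begin{equation}
0\le\frac{d\,\overline{\ln p_T^2}}{dY}\le\frac{\ab}{2}\,V .
\label{twosided}
\end{equation}
These bounds involve only the final momentum distribution. They also hold for a beam described by a density matrix, since mixing averages the means and can only add to the mean variance.

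\subsection{The case of gluons}

For a parton in a representation $R$, with generators $T^a$ and dimension $d_R$, the numerator in Eq.~(\ref{bal}) is replaced by the average of (see Eq.~(11) of \cite{kkrw})
\begin{align}
&\frac{2}{N_cd_R}\,\tr\left(T^aX^\dagger T^aX'-C_RX^\dagger X'\right)\nonumber\\
&\qquad=-\frac{1}{N_cd_R}\,\tr\,[T^a,X]^\dagger[T^a,X'],
\end{align}
where $X=U_z^\dagger U_x$ and $X'=U_z^\dagger U_y$. Repeating the last step, with traces normalized by $d_R$, we find
\begin{equation}
\frac{d\,\overline{\ln p_T^2}}{dY}=\frac{\ab}{2N_c}\sum_a\big\|[T^a,W]\big\|^2\ge0 .
\label{gluon}
\end{equation}
Thus the logarithmic broadening of gluons is monotonic as well. In what follows we return to quarks.

\subsection{Saturation momentum of a uniform nucleus}

Suppose that the correlators are invariant under translations and rotations, and that large dipoles are absorbed,
\begin{equation}
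|S(r)|\le C\,r^{-\delta}.
\label{ir}
\end{equation}
Then $S(r)=\int d\mu(p)\,e^{ip\cdot r}$, where $\mu$ is the probability distribution of the transferred momentum.

Different plane wave components $k$ of $\psi$ now do not interfere. Let $m_k$ and $V_k$ be the mean and variance of $\ln(p+k)^2$. The term $V_\psi$ is the variance of $m_k$ over the packet, and it cancels the same contribution to $V$. So Eq.~(\ref{main}) is the average, with weight $|\tilde\psi(k)|^2$, of the relation $dm_k/dt=(V_k-V_{F,k})/2$.

All quantities in this relation are continuous in $k$. Indeed, integrating $S$ with Gaussians and using (\ref{ct}) and (\ref{ir}), one gets $\mu(|p|>R)\le CR^{-2\delta}$ and $\mu(|p+k|<\rho)\le C\rho^\delta$. Therefore $\ln(p+k)^2$ is continuous in $k$ as an element of $L^2(\mu)$, with bounds uniform in $t$. By Eq.~(\ref{conj}) and the Schwarz inequality, the change of $V_{F,k}^{1/2}$ does not exceed the $L^2(\mu)$ norm of the change of $\ln(p+k)^2$. We may therefore take a very wide packet and set $k=0$ in the time-integrated equation.

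We define the saturation momentum by
\begin{equation}
\ln Q_s^2=\gamma_E+\int d\mu(p)\ln p^2 .
\label{Qs}
\end{equation}
For $S=\exp(-r^2Q_0^2/4)$ this gives $Q_s^2=Q_0^2=\Delta p_T^2$, as in \cite{kps}. Equation~(\ref{main}) takes the form
\begin{equation}
\boxed{\ \frac{d\ln Q_s^2}{dY}=\frac{\ab}{2}\,(V-V_F)\ }
\label{rate}
\end{equation}
with
\begin{equation}
V_F=\bigg\la\bigg|\int\frac{d^2r}{\pi r^2}\big[\hat S_{x,x+r}-S(r)\big]\bigg|^2\bigg\ra .
\label{VF}
\end{equation}
By Eq.~(\ref{log}), $\ln Q_s^2$ equals $-\int d^2r\,S(r)/\pi r^2$ up to a fixed subtraction at $r=0$. The same integral of $\hat S_{x,x+r}$ defines the local $\ln Q_s^2$ of a single configuration, which is in general complex. Its variance is $V_F$.

The quantities $Q_s$ and $V$ can also be read off the dipole amplitude. The Mellin transform of the Bessel function $J_1$ gives, for small $\gamma$,
\begin{equation}
\int dN(r)\Big(\frac{c_0^2}{r^2}\Big)^{\gamma}
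=e^{-2\gamma\gamma_E}\frac{\Gamma(1-\gamma)}{\Gamma(1+\gamma)}\int d\mu\;p^{2\gamma}.
\label{mellin}
\end{equation}
The prefactor is $1+O(\gamma^3)$. So $\ln(c_0^2/r^2)$, weighted with $dN(r)$, has exactly the mean and the variance of $\ln p^2$. Broadening measures both the position and the width of the saturation front.

The connection with Ref.~\cite{iim} is as follows. Integrating Eq.~(\ref{bal}) with $d^2r/\pi r^2$ gives
\begin{equation}
\frac{d\ln Q_s^2}{dt}=\int\frac{d^2a\,d^2b}{2\pi^2a^2b^2}
\big[S(a-b)-\la\hat S_{a0}\hat S_{0b}\ra\big].
\label{iim}
\end{equation}
With a factorized correlator this is Eq.~(2.11) of \cite{iim}. The bracket vanishes at $a=0$ and at $b=0$, so each of the factors $1/\pi a^2$ and $1/\pi b^2$ may be replaced by the kernel of $-\ln P^2$. The factorized integral is then half the variance of $\ln p^2$. Thus BK solutions obey Eq.~(\ref{rate}) with $V_F=0$.

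\section{Saturation in a fluctuating environment}
\label{sec:cmp}

Equation~(\ref{rate}) shows that fluctuations slow down the evolution at a given dipole amplitude. This does not yet order the JIMWLK and BK solutions, because their shapes, and hence their values of $V$, soon differ. We now show that the ordering persists.

Consider again an arbitrary nucleus, and let $S^{\BK}$ be the BK solution that coincides with $S$ at $t=0$. Then for every $\psi$ and every $t\ge0$,
\begin{equation}
\boxed{\ (\psi,B(0)\psi)\le(\psi,B(t)\psi)\le(\psi,B^{\BK}(t)\psi)\ }
\label{order}
\end{equation}
The first inequality follows from (\ref{twosided}). To prove the second, introduce
\[
D=S-S^{\BK},\quad M=\tfrac12(S+S^{\BK}),\quad G=\frac{D}{\pi r^2},
\]
so that $G=B^{\BK}-B$. Subtracting the two evolution equations we get
\begin{align}
\partial_tG&=LG+F,\qquad F=\tfrac12\la(\hat B-B)^2\ra,
\label{G}\\
(LG)_{xy}&=\int d^2z\,
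\frac{M_{xz}D_{zy}+D_{xz}M_{zy}-D_{xy}}{2\pi^2(x-z)^2(z-y)^2}.
\label{L}
\end{align}
The square in $F$ is an operator square, so $F$ is a positive operator.

The first two terms of (\ref{L}) form an anticommutator of $G$ with a Hermitian operator. Such terms preserve positivity, as is well known for matrix Riccati equations \cite{reid}. The last term multiplies the kernel $G_{xy}$ by $-\ln r^2$, and this generates a flow that preserves positivity too. However, the terms diverge separately. We therefore construct a regularized time step and control its error.

\subsection{A time step that preserves positivity}

Fix any unit of length, and put $w_\beta(r)=r^{\beta-2}$ for $0<\beta\le\delta$. We use the norm
\begin{equation}
\|G\|_*=\sup_{x,y}\,|G_{xy}|/w_{\delta/2}(r).
\end{equation}
By the Hardy-Littlewood-Sobolev inequality \cite{ll}, $|(u,Gu)|\le C\|G\|_*\|u\|_q^2$ with $q=8/(4+\delta)$. So positivity of $G$ extends from wave packets to all $u\in L^q$, and the positive kernels form a closed convex cone.

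For a small time step $h$ define
\begin{gather}
K(r)=\frac{\theta(r-h)}{\pi r^2},\qquad \omega(r)=\ln\Big(1+\frac{r^2}{h^2}\Big),\nonumber\\
A_{xy}=K(r)\,\bar M_{xy},
\end{gather}
where $\bar M$ is the time average of $M$ over the step. The step is
\begin{equation}
({\cal T}G)_{xy}=e^{-h\omega(r)}
\big[(1+\tfrac h2A)\,G\,(1+\tfrac h2A)\big]_{xy}.
\label{T}
\end{equation}

The square bracket is positive if $G$ is. Indeed, $A$ is Hermitian, and $A\psi$ is bounded and falls as $1/x^2$, so it belongs to $L^q$. Further,
\begin{equation}
e^{-h\omega(r)}=\frac{1}{\Gamma(h)}\int_0^\infty ds\,s^{h-1}e^{-s}\,e^{-sr^2/h^2}
\end{equation}
is a superposition of plane waves $e^{ik\cdot(x-y)}$ with positive weights. Multiplying a kernel by a plane wave is a unitary transformation. Hence ${\cal T}$ maps the cone into itself.

The step is also stable. For convolutions with $K$ we have
\begin{align}
K*w_\beta&\le(\omega+c_1)\,w_\beta,\nonumber\\
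K*K*w_\beta&\le\big[(\omega+c_1)^2+c_2\big]\,w_\beta,
\label{conv}
\end{align}
where, with $e$ a unit vector,
\begin{align*}
c_1&=\int\frac{d^2a}{\pi a^2}\,\Big||e-a|^{\beta-2}-\theta(1-|a|)\Big|,\\
c_2&=\int\frac{d^2a}{\pi a^2}\,2\ln(1+|a|)\,|e-a|^{\beta-2}.
\end{align*}
Both constants are finite and independent of $h$. The first line of (\ref{conv}) follows by rescaling the integration variable by $r$; the step function then contributes at most $\omega$. The second follows from the first and from $\omega(|r-a|)\le\omega(r)+2\ln(1+|a|/r)$.

Since $|M|\le1$, we have $|A|\le K$, and therefore
\[
\frac{|{\cal T}G|}{w_{\delta/2}}\le e^{-h\omega}
\Big\{\big[1+\tfrac h2(\omega+c_1)\big]^2+\tfrac{h^2}{4}c_2\Big\}\|G\|_* .
\]
The inequality $1+u\le e^u$ cancels the large logarithm $\omega$, which leaves
\begin{equation}
\|{\cal T}G\|_*\le(1+Ch)\,\|G\|_* .
\label{stable}
\end{equation}

\subsection{Removing the cutoff}

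We now compare ${\cal T}$ with the true evolution. By (\ref{reg}), $|D_{xy}|\le Cr^\beta$, and the numerator in (\ref{L}) is bounded by $C\min(|x-z|,|z-y|)^\beta$. By (\ref{ct}), $|F|\le Cw_{\beta/2}*w_{\beta/2}$. Scaling then gives, for each $0<\beta\le\delta$,
\begin{equation}
|G|,\ |LG|,\ |F|\ \le\ C\,w_\beta .
\label{apriori}
\end{equation}

Let $L_hG=\frac12(AG+GA)-\omega G$, where $\omega$ multiplies the kernel and $A$ is for the moment built from the instantaneous $M$. We claim that
\begin{equation}
r^2\,|(L-L_h)G|\le C\min(r,h)^\delta .
\label{err}
\end{equation}
For $r\le4h$ the function $\omega$ is bounded. Each of the two terms then satisfies (\ref{err}) separately, by (\ref{conv}) and (\ref{apriori}) with $\beta=\delta$.

For $r>4h$, remove from all $z$ integrals the discs of radius $h$ around $x$ and $y$. In each disc the numerator either is already cut off by $K$, or vanishes as the power $\delta$ of the distance from the center. This changes $r^2LG$ and $r^2L_hG$ by $O(h^\delta)$. Outside the discs the terms containing $M$ are identical. In the remaining term, the coefficient of $-G$ is
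\begin{equation}
\frac{r^2}{2\pi}\int_{\rm out}\frac{d^2z}{(x-z)^2(z-y)^2}=\omega(r)+O(h/r),
\end{equation}
as one sees with the complex variable $(z-x)/(z-y)$. The mismatch contributes at most $Cr^\delta h/r\le Ch^\delta$. This proves (\ref{err}), and thus $\|(L-L_h)G\|_*\le Ch^{\delta/2}$.

Two smaller errors remain. Consider a kernel bounded by $w=\min(w_\delta,w_{\delta/4})$. By (\ref{conv}), used with both exponents, $n\le2$ applications of $A$ or $\omega$ produce a kernel bounded by $C(1+\omega)^nw$. Its norm is $O(|\ln h|^n)$.

We use this twice. First, $|G(s)-G(t)|\le Chw$ within a step, by (\ref{G}) and (\ref{apriori}). Replacing $G(s)$ by $G(t)$ in $\int_t^{t+h}ds\,L_hG$ therefore costs $O(h^2|\ln h|)$, and it turns $M$ into $\bar M$. Second, ${\cal T}G$ differs from $G+hL_hG$ by
\begin{align*}
&(e^{-h\omega}-1+h\omega)\,G+\tfrac h2(e^{-h\omega}-1)(AG+GA)\\
&\quad+\tfrac{h^2}{4}\,e^{-h\omega}AGA,
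\end{align*}
which has norm $O(h^2\ln^2h)$. Altogether,
\begin{equation}
G(t+h)={\cal T}G(t)+\int_t^{t+h}\!ds\,F(s)+O(h^{1+\delta/2}).
\end{equation}

Let $\varrho(t)$ be the distance of $G(t)$ from the cone of positive kernels. The integral of $F$ lies in the cone, and ${\cal T}$ preserves the cone and obeys (\ref{stable}). Hence
\begin{equation}
\varrho(t+h)\le(1+Ch)\,\varrho(t)+Ch^{1+\delta/2}.
\end{equation}
Starting from $\varrho(0)=0$ and making $t/h$ steps, we find $\varrho(t)\le Ch^{\delta/2}$. Since $h$ is arbitrarily small, $\varrho(t)=0$. This completes the proof of (\ref{order}).

\subsection{Strict slowdown at finite \boldmath$N_c$}

For a uniform nucleus, with both $S$ and $S^{\BK}$ obeying (\ref{ir}), the function $G(r)$ is integrable. Its Fourier transform $\tilde G(k)$ is continuous, and by (\ref{order}) it is nonnegative. In particular, $g(t)\equiv\tilde G(0)=2\ln(Q_s^{\BK}/Q_s)\ge0$. In fact, at any finite $N_c$ and any $Y>0$,
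\begin{equation}
Q_s(0)\le Q_s(Y)<Q_s^{\BK}(Y).
\label{strict}
\end{equation}

Suppose that $g(t_0)=0$ at some $t_0>0$. The two means are then equal, and Eqs.~(\ref{mellin}) and (\ref{log}) give
\begin{equation}
V^{\BK}-V=-2\!\int\! d^2r\,G(r)\ln r^2=2\!\int\!\frac{d^2k}{\pi k^2}\,\tilde G(k).
\end{equation}
This is positive unless $G(t_0)\equiv0$. By Eq.~(\ref{rate}), $dg/dt\ge(V^{\BK}-V)/2$, and both variances are continuous in $t$. A positive value would make $g$ negative just before $t_0$. So $G(t_0)\equiv0$.

Equation~(\ref{G}) then gives $\partial_tG=F$ at $t_0$. Since $G$ is positive at earlier times, $F(t_0)=0$, which means that $\hat S_{xy}$ does not fluctuate. For any points $x_i$, the matrix $S_{x_ix_j}$ is then the Gram matrix of the $U_{x_i}$, and its rank is at most $N_c^2$. But for $N_c^2+1$ widely separated points it is close to the unit matrix, by (\ref{ir}). This contradiction proves (\ref{strict}).

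\section{Saturation scale from observables}

\subsection{Width of the momentum distribution}

At large rapidity the BK amplitude approaches a front of fixed shape moving with $d\ln Q_s^2/dt=v$. Here $v=\min_\gamma\chi(\gamma)/\gamma=4.883$, and $\chi$ is the BFKL eigenvalue \cite{mt,mp}. Equation~(\ref{rate}) fixes the width of this front,
\begin{equation}
V=2v=9.77 .
\label{977}
\end{equation}
This number involves the whole profile, including the nonlinear region where no closed solution is known.

Published numerical results provide an independent check. For the asymptotic BK front, with density $\partial N/\partial\ln r^2$, Ref.~\cite{spez} reports a Fisher information $I\simeq0.120$ and a product $IV\simeq1.175$. Their ratio is $9.8$, which agrees with (\ref{977}) within the rounding.

The start of the evolution can be treated in closed form too. Take $S=e^{-r^2}$, in units where $Q_0=2$, and the eikonal three-body amplitude used in \cite{kps}. With $\eta=1/(N_c^2-1)$, the Fierz identity gives
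\begin{align}
&S(a-b)-\la\hat S_{a0}\hat S_{0b}\ra\nonumber\\
&\quad=\Big(1-\frac1{N_c^2}\Big)e^{-a^2-b^2}\big(e^{2a\cdot b}-e^{-2\eta\,a\cdot b}\big).
\end{align}
The angular average of the last bracket is $\sum_{n\ge1}(1-\eta^{2n})(a^2b^2)^n/n!^2$. Integrating Eq.~(\ref{iim}) term by term, we get
\begin{equation}
\frac{d\ln Q_s^2}{dY}\bigg|_{Y=0}=\frac{\ab}{2}\Big(1-\frac1{N_c^2}\Big)
\Big[\frac{\pi^2}{6}-\mathrm{Li}_2(\eta^2)\Big].
\end{equation}
A Gaussian momentum distribution has $V=\pi^2/6$, so at large $N_c$ this reproduces Eq.~(\ref{rate}) with $V_F=0$. For $N_c=3$ it gives $V_F=0.197$, and the initial rate drops from $0.82\,\ab$ to $0.72\,\ab$.

\subsection{Power moments}

For a uniform nucleus the eigenvalue of $B$ on a plane wave is, after the angular integration,
\begin{equation}
\phi(k)=\int d\mu(p)\,\theta(p^2-k^2)\ln\frac{p^2}{k^2}.
\end{equation}
Any integral of $\phi$ with a positive weight is nondecreasing in $Y$ and bounded by its BK value. This covers the moments
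\begin{equation}
\overline{p^{2\gamma}}=\gamma^2\int_0^\infty dk^2\,k^{2\gamma-2}\phi(k),\qquad\gamma>0,
\end{equation}
whenever they are finite. It also covers $\int_0^{\Lambda^2}dk^2\phi(k)$. This is the conventional $\Delta p_T^2$ with a smooth cutoff, in which $p^2$ is replaced by $\Lambda^2[1+\ln(p^2/\Lambda^2)]$ for $p>\Lambda$.

\subsection{Deep-inelastic scattering}

For massless quarks, the cross section of a transverse photon of virtuality $Q^2$ is
\begin{align}
\sigma_T\propto{}&\int_0^1d\alpha\,[\alpha^2+(1-\alpha)^2]\nonumber\\
&\times\int d^2x\,d^2y\,[\kappa rK_1(\kappa r)]^2\,B_{xy},
\end{align}
with $\kappa^2=\alpha(1-\alpha)Q^2$. The Fourier transform of $\kappa rK_1(\kappa r)$ is $4\pi\kappa^2/(k^2+\kappa^2)^2>0$. Its square is therefore also a positive superposition of plane waves.

Multiply these plane waves by a wide envelope, apply (\ref{twosided}) and (\ref{order}), and remove the envelope. Provided that the impact parameter integrals converge, we find that $\sigma_T$ is nondecreasing in $Y$ and that
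\begin{equation}
\sigma_T(Y,Q^2)\le\sigma_T^{\BK}(Y,Q^2)
\end{equation}
for any nuclear profile and any $N_c$.

The argument does not apply to longitudinal photons, whose weight $r^2K_0^2$ has no positive Fourier transform. Nor does (\ref{order}) compare the amplitudes at a fixed dipole size.

\section{A model for shadowing confronts the bounds}

In Ref.~\cite{kps} the ratio $R_g$ of the shadowed to the eikonal value of $Q_s^2$ solves
\begin{equation}
R_g=1-\frac{R_g^2n_0^2\,n_{eff}}{(1+R_gn_0)^2(1+n_{eff})},
\label{kps}
\end{equation}
where $n_0$ and $n_{eff}$ are proportional to the nuclear thickness $T_A$. It was concluded there that $R_g\propto1/T_A$ for very thick nuclei, so that $Q_s$ levels off. Expanding Eq.~(\ref{kps}) at large $R_gn_0$ actually gives $R_g\simeq(2/n_0)^{1/2}$. In either case $Q_s^2/T_A$ would tend to zero.

Let us start the evolution from the eikonal amplitude of the same model,
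\begin{equation}
S(r)=\exp\big[-\nu\,(1-e^{-r^2Q_N^2/4})\big],\quad\nu=\tfrac12\sigma_0T_A .
\end{equation}
Here $Q_0^2\equiv\overline{p^2}=\nu Q_N^2\propto T_A$. A fraction $e^{-\nu}$ of the quarks does not scatter, so (\ref{ir}) fails. We therefore keep a fixed wave packet and put $\ln Q_s^2=\gamma_E+m$. By isotropy, $m$ is the mean of $\ln\max(p^2,k^2)$.

The number $n$ of collisions is Poisson distributed with mean $\nu$. At fixed $n\ge1$ the momentum transfer is Gaussian with $\overline{p^2}=nQ_N^2$. Hence $\gamma_E+m(0)\ge\ln Q_0^2+o(1)$ at large $\nu$. By (\ref{twosided}), this bound holds at all higher rapidities.

For an upper bound, write Eq.~(\ref{bal}) as the BFKL equation for $N$ minus the term quadratic in $\hat N=1-\hat S$. Integrate it with $d^2r/r^{2+2\gamma}$, where $0<\gamma<\delta$. The integral of $N$ is proportional to $\overline{p^{2\gamma}}$, and the linear term multiplies it by $\chi(\gamma)$. The subtracted term is a quadratic form in $\hat N_{a0}/a^2$ with the positive definite kernel $|a-b|^{-2\gamma}$. Thus $\overline{p^{2\gamma}}\le Q_0^{2\gamma}e^{\chi(\gamma)t}$.

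Jensen's inequality gives $e^{\gamma m}\le\overline{p^{2\gamma}}+\overline{k^{2\gamma}}$. We conclude that, as $T_A\to\infty$,
\begin{equation}
1+o(1)\le\frac{Q_s^2(Y)}{Q_0^2}\le e^{\gamma_E+\ab Y\chi(\gamma)/\gamma}+o(1).
\label{thick}
\end{equation}

So radiation that is coherent over the whole nucleus leaves $Q_s^2$ between two constant multiples of $T_A$, at any $N_c$. This rules out the thick-nucleus limit of Eq.~(\ref{kps}) within leading-logarithmic evolution. It does not affect the description of fixed target data in \cite{kps}, where $T_A$ is moderate. Nor does it conflict with the loss of $A$ dependence found with running coupling \cite{mueller}, which concerns $Y\to\infty$ at fixed $A$.

\section{Summary}

\begin{itemize}

\item The mean of $\ln p_T^2$ is an ultraviolet finite measure of broadening. It gives exactly the position of the saturation front, and the variance of $\ln p_T^2$ gives its width.

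\item The saturation scale obeys Eq.~(\ref{rate}), which includes all nonlinear and finite-$N_c$ effects of JIMWLK evolution. For the asymptotic BK front it yields $V=9.77$, in agreement with published numerical results.

\item For any quark wave packet and any nucleus, logarithmic broadening is nondecreasing with energy and is bounded by the BK prediction, Eq.~(\ref{order}). The transverse deep-inelastic cross section for massless quarks has both properties. For the saturation scale of a uniform nucleus the BK bound is strict.

\item Coherent gluon shadowing does not stop the linear growth of $Q_s^2$ with nuclear thickness, Eq.~(\ref{thick}).

\item We have not extended these results to running coupling or next-to-leading order. Those corrections are numerically large, and a comparison with data would require them. In hard processes the recoil from Sudakov radiation must also be separated from the nuclear momentum transfer; see \cite{recoil} for a recent proposal.

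\end{itemize}

\end{document}
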